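\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[ruled,linesnumbered,vlined]{algorithm2e}
\usepackage{tcolorbox}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\DeclarePairedDelimiter\floor{\lfloor}{\rfloor}
\DeclarePairedDelimiter\ceil{\lceil}{\rceil}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{algocf}{section}
\numberwithin{equation}{section}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\tot}{\operatorname{sum}}
\newcommand{\cC}{\mathcal C}

\title{Multiple Knapsack up to Polylogarithmically Many Items}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
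\maketitle

\begin{abstract}
We study the multiple knapsack problem with $m$ items, an arbitrary number of bins, and maximum item profit $p_{\max}$.
We give a deterministic polynomial-time algorithm that respects every capacity and obtains profit at least $\OPT-O(\log^3 m)\cdot p_{\max}$, or $\OPT-O(\log^2 m)\cdot p_{\max}$ when the capacities are equal.
In particular, the maximum number of items that fit into a given set of identical bins can be approximated within an additive $O(\log^2\OPT)$.
The same rounding proves the modified integer round-up property for bin packing instances with polylogarithmically small items.
It also shows that $O(T\log^2 m)$ extra copies of goods, or discarded chores, suffice to give exact maximin shares to additive agents of $T$ types.
\end{abstract}

\section{Introduction}\label{sec:introduction}

We study the \emph{multiple knapsack problem}.
The input consists of $m$ items, each with a size and a profit, and $n$ bins, each with a capacity.
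The goal is to pack a set of items of maximum total profit.
With unit profits and equal capacities, the task is to fit as many items as possible into $n$ bins.
This case is known as \emph{dual bin packing} and goes back to Coffman, Leung, and Ting~\cite{CLT78}.
Both problems are strongly NP-hard.
They admit polynomial-time approximation schemes~\cite{Kellerer99,CK05,Jansen09}, but the running times of these schemes are exponential in $1/\varepsilon$.

In this paper, we focus on additive guarantees.
For bin packing, where all items must be packed and the number of bins is minimized, very strong additive guarantees are known.
Karmarkar and Karp~\cite{KK82} showed how to use $\OPT+O(\log^2\OPT)$ bins.
Rothvoss~\cite{Rothvoss13} and Hoberg and Rothvoss~\cite{HR17} reduced the error, which now stands at $O(\log\OPT)$ bins.
These results measure the error in bins.
When the bins are given and the objective counts items, a single lost bin can cost an arbitrarily large number of items.

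How many items must an efficient algorithm give up?
Rounding the assignment LP loses at most one item per bin~\cite{ST93}.
For dual bin packing, one can instead pack the $\OPT$ smallest items into $n+O(\log n)$ bins and keep the $n$ bins that contain the most items.
The better of these two methods loses $O(\sqrt{\OPT\log\OPT})$ items, and we are not aware of a smaller bound.
On the other hand, it was recently shown that every constant additive error is NP-hard to achieve for bin packing~\cite{OpenAI26}.
The same follows for dual bin packing, since each unpacked item can be placed in a bin of its own.
This leaves a wide gap and raises the following question.

\begin{quote}
\centering\it
``Is there a Karmarkar--Karp theorem in which the error is counted in items?''
\end{quote}

\subsection{Our Results}

We show that there is, for arbitrary profits and capacities.
We write $p_{\max}$ for the largest profit of an item.

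\begin{tcolorbox}[colback=gray!15,colframe=gray!15]
\textbf{Main Result (Theorem~\ref{thm:main} and Corollary~\ref{cor:dual}).}
\emph{A deterministic polynomial-time algorithm for multiple knapsack obtains profit at least $\OPT-O(\log^3 m)\cdot p_{\max}$.
For equal capacities, it obtains $\OPT-O(\log^2 m)\cdot p_{\max}$.
For dual bin packing, we can pack $\OPT-O(\log^2\OPT)$ items.}
\end{tcolorbox}

The guarantees hold against the configuration LP.
Their core is a packing statement (Lemma~\ref{lem:packing}): if a set of items fits fractionally, then it fits integrally once polylogarithmically many of its largest items are deleted.

\paragraph{Bin Packing with Small Items.}
The modified integer round-up conjecture~\cite{ST97} asserted that $\OPT\le\ceil{\LP}+1$ for every bin packing instance, where $\LP$ is the value of the Gilmore--Gomory relaxation.
It was recently disproved~\cite{OpenAI26}.
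We show that it does hold when the items are moderately small.
If the bins have unit capacity, every item has size at most $\sigma$, and $n=\ceil{\LP}$, then
\begin{equation*}
    \OPT\le n+\ceil*{C\cdot\sigma\cdot\log^2(n+1)}
\end{equation*}
for an absolute constant $C$ (Theorem~\ref{thm:small}).
Thus one extra bin suffices when $\sigma\le 1/(C\log^2(n+1))$.
The usual volume argument needs $\sigma\le 1/(n+1)$ for this conclusion.

\paragraph{Exact Maximin Shares.}
Allocations that give every agent her maximin share (MMS) need not exist.
Recent work asks how many extra copies of goods~\cite{AEFFG25}, or how many discarded chores~\cite{BRS25,LWZ26}, restore their existence.
Farhat~\cite{Farhat26} showed that no constant number of copies suffices, even with two types of agents.
We prove that $O(T\log^2 m)$ copies, discarded chores, or units of subsidy suffice for additive agents of $T$ types (Theorem~\ref{thm:mms}).
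For a constant number of types and polynomially many items, this improves the known polynomial bounds to polylogarithmic ones.
We do not settle the case of an unbounded number of types.

\subsection{A Technical Overview}

We describe the algorithm for bins of a common capacity $c$, with sizes scaled to be at most one.
Suppose that the configuration LP packs all items, and add filler so that each configuration has size exactly $c$.
As usual, an item in a configuration can be viewed as a \emph{slot} for any item that is no larger.
It therefore suffices to choose configurations so that, for each threshold $t$, there are nearly as many slots of size at least $t$ as there are items of size at least $t$.
Iterative rounding achieves this with an error proportional to the number of items in a configuration.
That number is unbounded, which is the obstacle we need to overcome.

Our solution is to round only objects that consist of two parts.
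We split every configuration into two halves of nearly equal size, split the halves again, and continue until we reach single items.
We call the resulting pieces \emph{containers}.
They have two useful properties.
First, a bin cares only about the size of a container, so its two halves can come from different configurations.
Second, every container at depth $j$ has size $c/2^j\pm O(1)$, regardless of its origin and of the number of items it holds.

We process the depths from the top down.
At each depth, the bins are divided into slots whose sizes follow the fractional distribution of the container sizes, up to a prefix error $D=O(\log m)$.
After shifting the sorted order by $D$ positions, all but $D$ slots are large enough for the containers offered to them.
The remaining $D$ slots receive containers that may be too large, but by the second property each overflows by only $O(1)$.
Every slot then selects a container and is replaced by two slots, one for each half.
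Since each choice creates only two slots, the prefix error at the next depth is again $O(\log m)$.

The total overflow over all $O(\log m)$ depths is $O(\log^2 m)$ times the largest item size.
To turn it into a bound on the number of lost items, we truncate the largest items beforehand and delete them afterward.
The holes they leave absorb the overflow.
For unequal capacities, we first divide each bin according to the binary expansion of its capacity, which costs one more logarithmic factor.

\subsection{Related Work}

\paragraph{Multiple Knapsack.}
Kellerer~\cite{Kellerer99} gave a polynomial-time approximation scheme for equal capacities.
Chekuri and Khanna~\cite{CK05} handled arbitrary capacities and ruled out a fully polynomial scheme, even for two bins, unless $\mathrm P=\mathrm{NP}$.
Jansen~\cite{Jansen09,Jansen12} obtained efficient schemes, and Borodin, Pankratov, and Salehi-Abari~\cite{BPS17} gave a simple scheme for dual bin packing.
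Buchem, Rohwedder, Vredeveld, and Wiese~\cite{BRVW21} studied a different additive guarantee for load balancing, in which every machine may miss its target by an $\varepsilon$ fraction of the largest job.

\paragraph{Additive Gaps for Bin Packing.}
Doron-Arad~\cite{DoronArad26} strengthened the lower bounds of~\cite{OpenAI26} to $\Omega(\log^*\OPT)$.
He also showed that, up to a constant factor, the largest gaps already occur with three items per bin.
Further constructions appear in~\cite{Slot26}, and Farhat~\cite[Section~4.3]{Farhat26} reports a gap of order $\sqrt{\log m/\log\log m}$ due to Ripatti.
Hence a guarantee measured against the configuration LP should be expected to lose some power of $\log m$.

\paragraph{Techniques.}
Hoberg and Rothvoss~\cite{HR17} introduced containers as an intermediate layer between items and bins, and shifting along a sorted order is the linear grouping used in~\cite{KK82}.
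Jansen and Rohwedder~\cite{JR23} repeatedly halve a solution of an integer program so that its pieces lie in a narrow window, and use this for dynamic programming.
Eisenbrand, P\'alv\"olgyi, and Rothvo{\ss}~\cite{EPR13} connected bin packing to the discrepancy of permutations.
Our Lemma~\ref{lem:marks} is a form of Bohus's bound on this discrepancy~\cite{Bohus90}.
We count its constraints as in the checkpoint rounding of Feige and Grinberg~\cite{FG26} and Lin, Liu, Tao, Wu, and Zhang~\cite{LLTWZ26}.
Our contribution is to round the halving trees one level at a time, so that each mismatch costs the size of a constant number of items.

\paragraph{Adjusting the Supply for MMS.}
Akrami, Eden, Feldman, Fiat, and Gal-Tzur~\cite{AEFFG25} showed that $n-2$ copies suffice for $n$ additive agents.
Feige and Grinberg~\cite{FG26} obtained $O(m\log^2 n/n)$ copies, and Farhat~\cite{Farhat26} obtained $O(\log n)$ when every agent has an MMS partition into triples.
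For chores, Lin, Wu, and Zhou~\cite{LWZ26} showed that $\tilde O(n^{3/4})$ disposals suffice.
These results allow any number of types.

\section{Preliminaries}\label{sec:preliminary}

All logarithms are to base two.
We work in a slightly more general model, which we need in Appendix~\ref{app:mms}.
There is a set $M$ of $m\ge2$ items, and there are $n$ bins divided into $T$ \emph{types}.
Bin $i$ has type $\tau(i)$ and capacity $c_i\ge0$.
In a bin of type $\tau$, item $j$ has size $s_\tau(j)\ge0$ and profit $p_\tau(j)\in[0,p_{\max}]$.
All numbers are rational, and sizes and profits extend additively to sets.
A \emph{configuration} of bin $i$ is a set $S\subseteq M$ with $s_{\tau(i)}(S)\le c_i$.
A \emph{packing} assigns pairwise disjoint configurations to the bins.

Multiple knapsack is the case $T=1$.
We call an instance \emph{uniform} if bins of the same type have the same capacity.
Keeping only the $m$ largest bins of each type does not change the optimum $\OPT$, so we assume that each type has at most $m$ bins.
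The \emph{configuration LP} has a variable $x_i(S)$ for each configuration $S$ of each bin $i$.
\begin{align*}
    \text{maximize}\quad & \textstyle\sum_i\sum_S x_i(S)\cdot p_{\tau(i)}(S)\\
    \text{subject to}\quad
    & \textstyle\sum_S x_i(S)=1 && \text{for every bin } i,\\
    & \textstyle\sum_i\sum_{S\ni j}x_i(S)\le1 && \text{for every item } j,\\
    & x_i(S)\ge0 && \text{for all } i \text{ and } S.
\end{align*}
Its value $\LP$ satisfies $\OPT\le\LP\le m\cdot p_{\max}$.
The problem for a single bin is knapsack, which has a fully polynomial approximation scheme.
The following is therefore a special case of a result of Fleischer, Goemans, Mirrokni, and Sviridenko~\cite{FGMS11}.

\begin{lemma}\label{lem:lp}
For every $\delta>0$, a feasible solution of value at least $(1-\delta)\cdot\LP$ can be computed deterministically in time polynomial in the input size and $1/\delta$.
\end{lemma}

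A \emph{list} is a finite sequence of nonnegative numbers.
We write $\tot(L)$ for the sum of a list $L$ and $N_t(L)$ for the number of its entries that are at least $t$.
When the size function is clear, we identify a set of items with the list of its sizes.

\begin{definition}[Fractional filling]\label{def:filling}
A \emph{fractional filling} $x$ gives every bin $i$ a probability distribution $x_i$ over lists.
It is \emph{$z$-bounded} if at most $z$ pairs $(i,L)$ have $x_i(L)>0$ and each of these lists has at most $z$ entries.
Its \emph{profile} is
\begin{equation*}
    \Phi_x(t)=\sum_i\sum_L x_i(L)\cdot N_t(L)\qquad\text{for } t>0.
\end{equation*}
\end{definition}

We often turn a sequence of weighted objects, of integer total weight $W$, into $W$ distributions.
To do so, we lay the objects in order on $[0,W]$, as consecutive intervals whose lengths are their weights.
The $k$-th \emph{cell} is the distribution that gives each object the length of its overlap with $[k-1,k]$.
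The probabilities of an object across all cells add up to its weight.
The supports of the cells have total size at most $W$ plus the number of objects.

Finally, we use a standard rounding of fractional assignments, in the style of Shmoys and Tardos~\cite{ST93}.

\begin{lemma}\label{lem:select}
Suppose that each of several groups $g$ has a size function $s_g$, a profit function $p_g$, and weights $y_g(j)\ge0$, where $\sum_g y_g(j)\le1$ for every item $j$.
Let $\Phi_g(t)=\sum_{j:\,s_g(j)\ge t}y_g(j)$.
In polynomial time, we can find disjoint sets $Q_g\subseteq\{j:y_g(j)>0\}$ such that
\begin{equation*}
    \floor{\Phi_g(t)}\le N_t(Q_g)\le\ceil{\Phi_g(t)}\quad\text{for all } g \text{ and } t,
    \qquad\text{and}\qquad
    \sum_g p_g(Q_g)\ge\sum_g\sum_j y_g(j)\cdot p_g(j).
\end{equation*}
\end{lemma}
\begin{proof}
Take a nonnegative variable for each pair $(g,j)$ with $y_g(j)>0$.
Require the variables of each item to sum to at most one.
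For each $g$ and $t$, require the variables of $g$ with $s_g(j)\ge t$ to have a sum between $\floor{\Phi_g(t)}$ and $\ceil{\Phi_g(t)}$.
The constrained sets form two laminar families, so the constraint matrix is totally unimodular~\cite[Chapter~41]{Schrijver03}.
Since $y$ is feasible, a vertex of maximum profit gives the required sets.
\end{proof}

\section{Rounding the Configuration LP}\label{sec:main}

This section establishes our main theorem.

\begin{theorem}\label{thm:main}
In deterministic polynomial time, we can compute a packing of profit at least $\LP-O(T\log^3 m)\cdot p_{\max}$.
For uniform instances, the profit is at least $\LP-O(T\log^2 m)\cdot p_{\max}$.
\end{theorem}

We start with a rounding lemma for choices that involve few numbers (Lemma~\ref{lem:marks}).
We then decompose the lists of a fractional filling into containers and round them level by level.
This gives one list per bin, with nearly the right profile and a small total overflow (Lemma~\ref{lem:core}).
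Finally, we remove the overflow by deleting a few items (Lemma~\ref{lem:packing}).

\subsection{Rounding with Few Marks}

\begin{lemma}\label{lem:marks}
Suppose that each of finitely many \emph{owners} has a probability distribution over \emph{options}, and that $F$ pairs of an owner and an option have positive probability.
Each option carries at most $r$ \emph{marks}, which are elements of a linearly ordered set, with repetitions allowed.
In polynomial time, we can choose one option from the support of each owner so that, for every initial segment $I$ of the order, the number of chosen marks in $I$ differs from its expectation by at most $4r\log(2F)$.
\end{lemma}
\begin{proof}
We keep one variable in $[0,1]$ for each of the $F$ pairs, initially equal to its probability.
The \emph{weight} of a mark is the value of the variable that carries it.
We proceed in rounds, and a variable never changes after it becomes integral.

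Consider a round that starts with $f\ge1$ fractional variables.
We sort their marks, of which there are at most $rf$, and divide them into consecutive blocks of exactly $4r$ marks, followed by fewer than $4r$ remaining marks.
There are at most $f/4$ blocks.
We move to a vertex of the polytope in which these variables lie in $[0,1]$, the variables of each owner keep their sum, and each block keeps its total weight.

Let $f'$ be the number of fractional variables at this vertex.
Their columns in the system of equalities are linearly independent.
An owner with a fractional variable has at least two, since her variables sum to one.
These columns therefore have nonzero entries in at most $f'/2+f/4$ rows, which gives $f'\le f/2$.
Thus all variables are integral after at most $\log(2F)$ rounds.

In each round, the sorted marks that lie in $I$ consist of whole blocks and fewer than $4r$ other marks.
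The total weight of the marks in $I$ therefore changes by at most $4r$ per round, which proves the bound.
Each round multiplies the common denominator of the variables by a determinant of polynomial bit length, so the procedure takes polynomial time.
\end{proof}

\subsection{Decomposition into Containers}\label{subsec:containers}

For integers $z\ge2$ and $r\ge1$, we set
\begin{equation*}
    d=\ceil{\log z},\qquad D=\ceil{(4r+24)\log(2z)},\qquad K(z,r)=2dD=O(r\log^2 z).
\end{equation*}
This subsection and the next prove the following lemma.

\begin{lemma}\label{lem:core}
Let $x$ be a $z$-bounded fractional filling with entries in $[0,1]$.
Suppose that every list of bin $i$ has sum exactly $c_i$, and that the binary expansion of each $\ceil{c_i}$ has at most $r$ ones.
In time polynomial in $z$ and the input size, we can compute a list $L_i$ and an integer $b_i\ge0$ for each bin $i$, with $\sum_i b_i\le K(z,r)$, such that:
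\begin{enumerate}
    \item every nonzero entry of $L_i$ occurs in a list in the support of $x$;
    \item $\bigl|\sum_i N_t(L_i)-\Phi_x(t)\bigr|\le K(z,r)$ for every $t>0$;
    \item $\tot(L_i)\le c_i+4b_i$ for every bin $i$.
\end{enumerate}
The lemma also holds with the third property replaced by $\tot(L_i)\ge c_i-4b_i$.
\end{lemma}

Note that $\ceil{c_i}\le z\le2^d<2z$ and that there are at most $z$ bins.
We decompose every pair $(i,L)$ with $x_i(L)>0$ into containers.
A \emph{container of level $h$} is a list of exactly $2^h$ entries, where $0\le h\le2d$.
Each container obtained from $(i,L)$ has \emph{weight} $x_i(L)$, and containers obtained at different places are treated as distinct.

\paragraph{Roots.}
We delete the zero entries of $L$ and lay the others consecutively on $[0,c_i]$.
We also divide $[0,\ceil{c_i})$ into consecutive half-open intervals, one of length $2^\ell$ for each power $2^\ell$ in the binary expansion of $\ceil{c_i}$.
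Each entry is assigned to the interval that contains its left endpoint.
The entries assigned to the interval of length $2^\ell$, padded with zeros to length $2^{d+\ell}$, form a \emph{root} of level $d+\ell$.
The sums of the roots of $L$ add up to $c_i$, and their levels depend only on the bin $i$.

\paragraph{Children.}
For a container of level $h\ge1$, we sort its entries in nonincreasing order.
The entries in odd positions and those in even positions form its two \emph{children}, which have level $h-1$.
We repeat this until we reach level zero.

\medskip

Let $\cC_h$ be the family of all containers of level $h$, including roots, and let $W_h$ be their total weight.
For every real $t$, let $\Phi_h(t)$ be the total weight of the containers $C\in\cC_h$ with $\tot(C)\ge t$.
Containers of level zero are single entries, so $\Phi_0(t)=\Phi_x(t)$ for $t>0$.

\begin{lemma}\label{lem:containers}
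For every level $h$, each $C\in\cC_h$ satisfies $|\tot(C)-2^{h-d}|\le2$.
Moreover, $W_h$ is an integer, and both $W_h$ and $|\cC_h|$ are at most $2z^3$.
\end{lemma}
\begin{proof}
Fix a pair $(i,L)$ and an integer $a$ with $0\le a\le\ceil{c_i}$.
Consider the total of the entries whose left endpoint is smaller than $a$.
This total lies in $[a,a+1)$ if $a\le c_i$, and it equals $c_i\in(a-1,a)$ otherwise.
The sum of a root is a difference of two such totals, which proves the first claim for roots.

Since the entries lie in $[0,1]$ and are dealt alternately in sorted order, the sums of two siblings differ by at most one.
The sum of a child is therefore within $1/2$ of half the sum of its parent.
If the parent has level $h$ and satisfies the claim, then the sum of the child is within $1+1/2$ of $2^{h-1-d}$.
The first claim follows by induction.

The roots of level $h$ contribute weight one for each bin that has such roots, and the children contribute weight $2W_{h+1}$, where $W_{2d+1}=0$.
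Hence $W_h$ is an integer.
Finally, the roots of one pair $(i,L)$ have $\ceil{c_i}\cdot2^d\le2z^2$ entries in total, so this pair produces at most $2z^2$ containers of each level.
There are at most $z$ pairs, each of weight at most one.
\end{proof}

\subsection{Rounding Level by Level}

\paragraph{Algorithm Overview.}
Algorithm~\ref{alg:levels} maintains a collection of \emph{slots}, each of which has a bin, a level, and a size.
Step~1 divides every bin into slots that correspond to the roots of one of its lists.
Steps~2 and~3 then eliminate the slots one level at a time.
Step~2 offers each slot a distribution over containers, and Step~3 chooses one container for each slot.
We keep only the sums of the two children of the chosen container, and we discard their contents.
Every level therefore starts again from the original weights, and errors in the profile do not accumulate.

\begin{algorithm}[ht]
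\caption{Rounding the Containers Level by Level}\label{alg:levels}
\KwIn{The filling $x$ and the weighted families $\cC_0,\dots,\cC_{2d}$}
\KwOut{A list $L_i$ for each bin $i$}
\tcp{Step 1: Root slots}
Apply Lemma~\ref{lem:marks} with the bins as owners and their lists as options, where a list has the mark $(h,\tot(C))$ for each of its roots $C\in\cC_h$\;
For each root $C\in\cC_h$ of the list chosen by bin $i$, create a slot in bin $i$ of level $h$ and size $\tot(C)$\;
\For{$h=2d,2d-1,\dots,1$}{
    \tcp{Step 2: Shifted matching}
    Number the slots of level $h$ so that their sizes satisfy $t_1\ge\dots\ge t_{W_h}$\;
    Sort $\cC_h$ by nonincreasing sum and divide it into cells $1,\dots,W_h$\;
    For each $k>D$, give cell $k$ to slot $k-D$\;
    Match the remaining cells to the remaining slots, and call these slots \emph{bad}\;
    \tcp{Step 3: Splitting}
    Apply Lemma~\ref{lem:marks} with the slots of level $h$ as owners and their cells as distributions, where the marks of a container are the sums of its two children\;
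    Replace each slot of level $h$ by two slots of level $h-1$ in the same bin, whose sizes are the two marks of its chosen container\;
}
\Return for each bin $i$ the list $L_i$ of the sizes of its slots\;
\end{algorithm}

In Step~1, we order the marks by increasing level and, within a level, by decreasing sum.
In Step~3, we order them by decreasing sum.

\begin{lemma}\label{lem:invariant}
Fix a level $h$ with $0\le h\le2d$.
After all higher levels have been processed, there are exactly $W_h$ slots of level $h$, and the size of each is the sum of a container in $\cC_h$.
For every real $t$, the number of these slots with size at least $t$ differs from $\Phi_h(t)$ by at most $D$.
\end{lemma}
\begin{proof}
We use downward induction on $h$.
Step~1 creates one slot of level $h$ for each bin that has roots of this level.
If $h<2d$, then Step~3 at level $h+1$ creates $2W_{h+1}$ more.
This gives $W_h$ slots, each of which takes its size from a container in $\cC_h$.

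Fix $t$.
In Step~1, the marks of level below $h$, together with the marks of level $h$ and sum at least $t$, form an initial segment.
The number of chosen marks of level below $h$ does not depend on the choices.
Hence the number of root slots of level $h$ and size at least $t$ is within $4r\log(2z)$ of the weight of the roots in $\cC_h$ with sum at least $t$.

In Step~3 at level $h+1$, each option has two marks, and the supports have total size at most $W_{h+1}+|\cC_{h+1}|\le4z^3$.
Each cell belongs to exactly one slot.
The expected number of marks that are at least $t$ therefore equals the weight of the children in $\cC_h$ with sum at least $t$.
By Lemma~\ref{lem:marks}, the error is at most $8\log(8z^3)=24\log(2z)$.
The two errors add up to at most $D$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:core}]
We run Algorithm~\ref{alg:levels} and let $b_i$ be the number of bad slots that occur in bin $i$.
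Each of the $2d$ iterations has at most $D$ bad slots, so $\sum_i b_i\le K(z,r)$.
The first two properties follow from Lemma~\ref{lem:invariant} with $h=0$.

For the third property, we follow the total size of the slots in bin $i$.
It equals $c_i$ after Step~1.
When a slot of size $t$ chooses a container $C$, the total changes by $\tot(C)-t$.
By Lemmas~\ref{lem:containers} and~\ref{lem:invariant}, we always have $|\tot(C)-t|\le4$.
It remains to show that the change is not positive unless the slot is bad.

Suppose that $C\in\cC_h$ lies in the support of cell $k>D$.
The interval of $C$ ends after the point $k-1$, and every earlier container has sum at least $\tot(C)$.
Thus $\Phi_h(\tot(C))>k-1$.
By Lemma~\ref{lem:invariant}, more than $k-1-D$ slots of level $h$ have size at least $\tot(C)$.
This means that $t_{k-D}\ge\tot(C)$, as required.

For the reversed inequality, we modify Step~2 by giving cell $k$ to slot $k+D$ whenever $k+D\le W_h$.
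This does not affect Lemma~\ref{lem:invariant} or the number of bad slots.
If $C$ lies in the support of cell $k$, then the containers with sum strictly above $\tot(C)$ have total weight less than $k$.
Applying Lemma~\ref{lem:invariant} with a threshold slightly above $\tot(C)$ shows that fewer than $k+D$ slots are strictly larger than $\tot(C)$.
Hence $t_{k+D}\le\tot(C)$, and only bad slots can decrease the total.

By Lemma~\ref{lem:containers}, the numbers of slots and containers are polynomial in $z$, so both versions run in polynomial time.
\end{proof}

\subsection{Removing the Overflow}

Lemma~\ref{lem:core} bounds the overflow in terms of the largest size, but the overflow could consist of very many small items.
We now exchange these for a few large ones.

\begin{lemma}\label{lem:packing}
Let $z\ge2$, and let $x$ be a $z$-bounded fractional filling in which every list of bin $i$ has sum at most $c_i$.
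Let $Q$ be a set of items with $N_t(Q)\le\Phi_x(t)+1$ for all $t>0$.
Then we can pack all but $O(\log^3 z)$ of the largest items of $Q$ into the bins in polynomial time.
If the capacities are equal, the bound improves to $O(\log^2 z)$.
\end{lemma}
\begin{proof}
Set $r=1$ if the capacities are equal and $r=\ceil{\log(2z)}$ otherwise.
Let $K_0=K(2z,r)$ and $K_1=28K_0+2$.
We show how to pack all but the $K_1$ largest items.
Items of size zero can be put into any bin, so we ignore them, and we assume that $|Q|>K_1$.
Let $H$ consist of the $K_1$ largest items of $Q$, and let $\theta>0$ be the smallest size in $H$.

\medskip\noindent\emph{Step 1: Truncation.}
We replace every size $s$, in $Q$ and in the lists, by $\min\{s,\theta\}$.
This preserves the hypothesis, since the counts are unchanged for $t\le\theta$ and vanish for $t>\theta$.
Let $c_i'=\min\{c_i,z\theta\}$.
Every list of bin $i$ now has sum at most $c_i'$, and we raise the sum to exactly $c_i'$ by appending at most $z$ entries from $[0,\theta]$.
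The resulting filling is $2z$-bounded, and its profile has not decreased.

Next we choose a unit $u\in[\theta,2\theta)$.
For unequal capacities, we take $u=\theta$.
Then $\ceil{c_i'/u}\le z$, so its binary expansion has at most $r$ ones.
For equal capacities, we have $\Phi_x(\theta)\ge K_1-1>0$, so the common value $c'$ is at least $\theta$.
We can therefore choose $u$ so that $c'/u$ is a power of two.

\medskip\noindent\emph{Step 2: Filling the slots.}
We apply Lemma~\ref{lem:core} with all numbers divided by $u$, and then restore the scale.
This gives slots of total size at most $c_i'+8b_i\theta$ in each bin $i$, where $\sum_i b_i\le K_0$.
For every $t>0$, at least $N_t(Q)-K_0-1$ slots have size at least $t$.
Hence, for each $k\ge1$, the item of rank $k+K_0+1$ in $Q$ fits into the $k$-th largest slot, with respect to its truncated size.
We place the items accordingly, which leaves out only $K_0+1$ items of $H$.

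From each bin whose truncated load exceeds $c_i'$, we evict items one at a time until the load is at most $c_i'$.
Such a bin has $b_i\ge1$, so its evicted items have total truncated size at most $8b_i\theta+\theta\le9b_i\theta$.
The total over all bins is at most $9K_0\theta$.

\medskip\noindent\emph{Step 3: Reusing the space of large items.}
Every item of $H$ has truncated size $\theta$, so at most $9K_0$ of them were evicted.
At least $K_1-(K_0+1)-9K_0=18K_0+1$ items of $H$ therefore remain in the bins.
We delete all items of $H$, which creates at least $18K_0+1$ holes of size $\theta$.
We then pack the evicted items of $Q\setminus H$ into these holes by next-fit.
Each of these items has size at most $\theta$, and any two consecutive holes opened by next-fit together receive more than $\theta$.
Since the total size is at most $9K_0\theta$, the holes suffice.

All items of $Q\setminus H$ are now packed.
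Their true sizes equal their truncated sizes, so every bin respects its capacity.
\end{proof}

\subsection{Putting Everything Together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We apply Lemma~\ref{lem:lp} with $\delta=1/m$ to obtain a solution of value at least $\LP-p_{\max}$.
We replace it by an optimal vertex $x$ of the LP restricted to its support, which has at most $n+m$ positive entries.
Every bin accounts for at least one of these entries.
Thus a type with $n_\tau$ bins accounts for at most $n_\tau+m\le2m$ of them.
Viewing configurations as lists of sizes, we obtain a $2m$-bounded fractional filling $x^\tau$ for the bins of each type $\tau$.

We now apply Lemma~\ref{lem:select} with the types as groups and with
\begin{equation*}
    y_\tau(j)=\sum_{i:\,\tau(i)=\tau}\ \sum_{S\ni j}x_i(S).
\end{equation*}
It returns disjoint sets $Q_\tau$ of total profit at least $\LP-p_{\max}$, which satisfy $N_t(Q_\tau)\le\Phi_{x^\tau}(t)+1$ for all $t>0$.
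By Lemma~\ref{lem:packing}, the bins of type $\tau$ can hold all but $O(\log^3 m)$ items of $Q_\tau$, or all but $O(\log^2 m)$ if the instance is uniform.
Each omitted item has profit at most $p_{\max}$, and summing over the $T$ types proves the theorem.
\end{proof}

\begin{corollary}\label{cor:dual}
For dual bin packing with $\OPT\ge2$, we can pack $\OPT-O(\log^2\OPT)$ items in deterministic polynomial time.
\end{corollary}
\begin{proof}
Replacing a packed item by a smaller unpacked one preserves feasibility, so the $\OPT$ smallest items can be packed.
For each $k\in\{2,\dots,m\}$, we apply Theorem~\ref{thm:main} to the $k$ smallest items, and we return the best packing found.
The run with $k=\OPT$ gives the bound.
\end{proof}

\section*{Declaration for the Use of AI}
This paper, including its proofs, was written by Claude, an AI model made by Anthropic.
It has not been checked by a human referee or by a proof assistant.

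\appendix

\section{Bin Packing with Small Items}\label{app:small}

In this section, all bins have capacity one, all sizes are positive, and $\OPT$ denotes the minimum number of bins needed for all items.
A \emph{pattern} is a list of item sizes, possibly with repetitions, whose sum is at most one.
The \emph{Gilmore--Gomory LP} minimizes the total weight of patterns, subject to covering every size at least as often as it occurs in the instance.
Here $\LP$ denotes its value, which is at least the total size of the items.

\begin{theorem}\label{thm:small}
There is an absolute constant $C$ such that every nonempty instance with sizes at most $\sigma\le1$ and $n=\ceil{\LP}$ satisfies $\OPT\le n+\ceil{C\sigma\log^2(n+1)}$.
\end{theorem}
\begin{proof}
Let $Q$ be the set of items of size at least $1/(n+1)$.
Then $|Q|\le n(n+1)$.
The LP for $Q$ alone has value at most $n$, and it has an optimal vertex with at most $|Q|$ patterns, each of which has at most $n+1$ entries.
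We add the empty pattern to raise the total weight to $n$ and divide the patterns into $n$ cells, one for each bin.
This gives an $(n+1)^2$-bounded fractional filling $x$ with $\Phi_x(t)\ge N_t(Q)$ for all $t>0$.

By Lemma~\ref{lem:packing}, all but $K_1=O(\log^2(n+1))$ items of $Q$ fit into $n$ bins.
An empty bin can hold any $\floor{1/\sigma}\ge1/(2\sigma)$ items, so $\ceil{2\sigma K_1}\ge1$ additional bins suffice for the rest of $Q$.
Finally, we insert the items outside $Q$ greedily into these bins.
If one of them fitted nowhere, then at least $n+1$ bins would each have load above $n/(n+1)$.
The total size would then exceed $n\ge\LP$, a contradiction.
\end{proof}

\section{Extension to Maximin Shares}\label{app:mms}

We now consider $n$ agents and a set $M$ of $m\ge2$ indivisible items.
Each agent $i$ has a nonnegative additive function $v_i$, which measures value for goods and cost for chores.
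Her \emph{maximin share} $\mu_i$ is $\max_P\min_k v_i(P_k)$ for goods and $\min_P\max_k v_i(P_k)$ for chores, where $P=(P_1,\dots,P_n)$ ranges over the partitions of $M$.
A partition attaining $\mu_i$ is an \emph{MMS partition}.
Agents have the same \emph{type} if they have the same function $v_i$.

When goods may be copied, every agent still receives a set of distinct goods.
If good $e$ is given to $k_e$ agents, the number of extra copies is $\sum_e\max\{0,k_e-1\}$.
The shares are always computed on the original items.

\begin{theorem}\label{thm:mms}
Suppose that the agents have $T$ types.
\begin{enumerate}
    \item For chores, we can discard $O(T\log^2 m)$ chores and allocate the rest so that every agent $i$ has cost at most $\mu_i$.
    \item For goods, we can give every agent $i$ value at least $\mu_i$ using $O(T\log^2 m)$ extra copies.
\end{enumerate}
\end{theorem}

If every item has value or cost at most one, Theorem~\ref{thm:mms} also gives an allocation of $M$ whose total shortfall from the shares is $O(T\log^2 m)$, so a subsidy of this amount suffices.
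For chores, we assign the discarded chores arbitrarily.
For goods, we leave each good with just one of its holders.

If $m<n$, then all shares for goods are zero, and for chores it suffices to give each agent at most one chore.
We therefore assume that $n\le m$.

\subsection{Discarding Chores}

\begin{proof}[Proof of Theorem~\ref{thm:mms} for chores]
We regard agent $i$ as a bin of capacity $\mu_i$, in which every chore $e$ has size $v_i(e)$ and profit one.
This is a uniform instance with $T$ types.
Let each agent put weight $1/n$ on each bundle of her MMS partition.
Every chore is then used with total weight one, so $\LP=m$.
By Theorem~\ref{thm:main}, some packing omits only $O(T\log^2 m)$ chores.
\end{proof}

\subsection{Copying Goods}

For goods, we use the reversed form of Lemma~\ref{lem:core} and repair the deficits with copies of the most valuable goods.
An agent gains nothing from a second copy of a good that she already holds.
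We therefore keep these goods away from the agents who take part in the rounding.

\begin{proof}[Proof of Theorem~\ref{thm:mms} for goods]
Let $K_0=K(2m,1)$ and $q=9K_0+1=O(\log^2 m)$.
We ignore the agents whose share is zero.

\medskip\noindent\emph{Step 1: Forming groups.}
Fix a type with $n_\tau$ agents, valuation $v$, and share $\mu>0$.
Let $H$ consist of its $\min\{q,m\}$ most valuable goods.
We give weight $n_\tau/n$ to each bundle of its MMS partition, place the bundles that meet $H$ first, and divide the bundles into $n_\tau$ cells, one for each agent.
At most $q$ bundles meet $H$, and each has weight at most one, so they lie in the first $q$ cells.
We call the owners of the first $\min\{q,n_\tau\}$ cells \emph{special} and the other agents of the type \emph{regular}.
Each special agent forms a group by herself, and the regular agents of the type form one group.

For a group $g$, let $y_g(e)$ be the total probability with which its members receive good $e$.
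The groups of a type use every good with total weight $n_\tau/n$, so $\sum_g y_g(e)\le1$ over all types.
We apply Lemma~\ref{lem:select} with values as sizes and with zero profits.
It gives disjoint sets $Q_g$ with $N_t(Q_g)\ge\floor{\Phi_g(t)}$ for all $t$.

\medskip\noindent\emph{Step 2: Serving the special agents.}
A special agent receives the set $Q_g$ of her group, together with a copy of her most valuable good outside $Q_g$, if there is one.
Fix $t>0$.
Either she now holds all goods of value at least $t$, or the added good has value at least $t$ and she holds at least $\floor{\Phi_g(t)}+1$ such goods.
In both cases, she holds at least $\Phi_g(t)$ goods of value at least $t$.
Integrating over $t$ shows that her value is at least $\sum_e y_g(e)\cdot v(e)\ge\mu$.
This step uses at most $q$ copies per type.

\medskip\noindent\emph{Step 3: Serving the regular agents.}
Consider a nonempty regular group $g$.
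Its bundles are nonempty and avoid $H$.
Hence $|H|=q$ and $Q_g\cap H=\emptyset$.
We turn each of its bundles $P$ into the list of the numbers $v(e)\cdot\mu/v(P)$ for $e\in P$, whose sum is exactly $\mu$.
The cells then define a $2m$-bounded fractional filling $x$ with $\Phi_x(t)\le\Phi_g(t)$ for all $t>0$.
All entries are at most
\begin{equation*}
    \theta=\min\Bigl\{\mu,\ \min_{e\in H}v(e)\Bigr\},
\end{equation*}
and in particular $\theta>0$.
We choose $u\in[\theta,2\theta)$ so that $\mu/u$ is a power of two and apply the reversed form of Lemma~\ref{lem:core} in units of $u$.
Each regular agent $i$ obtains slots of size at most $\theta$ whose total is at least $\mu-8b_i\theta$, where $\sum_i b_i\le K_0$.

For every $t>0$, at most $\Phi_g(t)+K_0\le N_t(Q_g)+K_0+1$ slots have size at least $t$.
Thus, for each $k\ge1$, the positive slot of rank $k+K_0+1$ can be filled with the $k$-th most valuable good of $Q_g$, whose value is at least the size of the slot.
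At most $K_0+1$ positive slots remain empty.
If agent $i$ owns $a_i$ of them, then her value is at least $\mu-(8b_i+a_i)\cdot\theta$.
Since
\begin{equation*}
    \sum_i(8b_i+a_i)\le9K_0+1=|H|,
\end{equation*}
we can give her copies of $8b_i+a_i$ distinct goods of $H$.
She holds none of these goods yet, and each is worth at least $\theta$ to her, so her value reaches $\mu$.
This step also uses at most $q$ copies per type.

\medskip

Any goods that remain unassigned can be allocated arbitrarily.
The total number of extra copies is at most $2qT=O(T\log^2 m)$.
\end{proof}

\end{document}
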